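\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Ceiling on $T_c$ in Layered Models of the Cuprates:\\
Can Interlayer Coupling Replace Charge Transfer?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An upper bound is proved on the superconducting transition temperature of a
stack of strongly correlated planes. It applies to short-range models of
conserved holes, including the $t$--$J$ model with interlayer hopping and pair
tunneling. Let $W$ be the in-plane energy scale, $\varepsilon W$ the interlayer
coupling, and $p$ the hole concentration of an isolated plane whose chemical
potential is raised by $T$. Order at a temperature $T\le W$ requires
$T\le CW[\,p\ln(2/p)+(\varepsilon\ln(2/\varepsilon))^{1/4}]$, with $C$ universal.
No pairing mechanism or homogeneity of the state is assumed. If the holes do not
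cluster, the bound becomes $T\le C(pt+t_\perp)$, where $t$ and $t_\perp$ are the
in-plane and interlayer hopping scales. Weak interlayer coupling therefore cannot
make up for a shortage of holes.
\end{abstract}

\maketitle

%\section{Introduction}

Intercalation of Bi$_2$Sr$_2$CaCu$_2$O$_x$ (Bi-2212) changes both the hole
concentration of the CuO$_2$ planes and the coupling between them, and it has
long been used to ask which of the two sets $T_c$. Xiang et al.\ \cite{Xiang}
ascribed the drop of $T_c$ on iodine intercalation to interlayer coupling, in the
spirit of the Wheatley--Hsu--Anderson model \cite{WHA}. Ma et al.\ \cite{Ma}
compared iodine-intercalated and oxygen-annealed crystals whose Cu core levels
indicated equal doping. They found $T_c=80$~K and $84$~K, and inferred that
interlayer coupling affects $T_c$ significantly at fixed hole concentration.
Later experiments point the other way. Large organic spacers leave $T_c$ almost
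unchanged \cite{Choy,Baker}, and so does exfoliation down to one bilayer
\cite{Yu}.

These later results fit the view that the carrier density per plane puts a
ceiling on $T_c$ \cite{Uemura,EK}. Hazra, Verma and Randeria \cite{HVR} derived
such a ceiling in two dimensions from the Nelson--Kosterlitz relation and left
three dimensions open. Koma and Tasaki \cite{KT} proved power-law bounds on the
pair correlations of a single plane of interacting electrons, but their argument
does not exclude order at any nonzero interlayer hopping. For classical XY planes,
scaling theory \cite{HT} and simulation \cite{Kracht} give a small shift of $T_c$
at weak coupling. Seiringer and Ueltschi \cite{SU} bounded $T_c$ for repulsive
bosons, using the positivity of their path integral. We know of no published
proof of a carrier-density ceiling for coupled planes of a doped Mott insulator.

We give such a proof here. With $k_B=1$ and the notation of the abstract,
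superconducting order at $T\le W$ requires
\begin{equation}
T\le CW\left[\,p\ln\frac2p+
\Big(\varepsilon\ln\frac2\varepsilon\Big)^{1/4}\right].
\label{main}
\end{equation}
Charge transfer enters through the first term and interlayer coupling through
the second. Our approach is a Peierls argument for world lines, as in
Ref.~\cite{Ginibre}, combined with imaginary gauge transformations
\cite{CT,MS,KT}. The new step is to measure the flux of holes between randomly
placed solenoids, whose cores are shielded by an inverse-square potential. This
requires neither positive weights nor any knowledge of the spin background.

%\section{Model and Methods}

The sites $x$ fill a finite rectangular box in $\mathbb Z^3$ with free
boundaries, and the planes are $x_3={\rm const}$. Each site has a
finite-dimensional state space and a hole number $n_x\in\{0,1,2\}$. The
Hamiltonian is
\begin{equation}
H=H_0+\sum_a(h_a+h_a^\dagger),
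\end{equation}
with all terms even in fermion operators. Here $H_0$ commutes with every $n_x$
and includes $-\mu\sum_xn_x$. Each $h_a$ acts on a subset $S_a$ of a unit cube
and moves one or two holes between specified sites. Thus
$[n_x,h_a]=d_a(x)h_a$ with $\sum_xd_a(x)=0$. A term is called in-plane if it acts
within one plane, and interlayer otherwise. Let $t$ and $t_\perp$ be upper bounds,
valid for all $x$, on $\sum_{a:\,x\in S_a}\|h_a\|$ taken over the in-plane and the
interlayer terms respectively.

This class contains the $t$--$J$ and $t$--$t'$--$J$ models with any exchange,
coupled by single-particle hopping and short-range pair tunneling. For Bi-2212 a
site may stand for the two facing Cu atoms of a bilayer. The hopping between them
is then an unrestricted on-site term, and $t_\perp$ refers to the BiO gallery that
iodine enters.

We write $\beta=1/T$ and $Z=\Tr e^{-\beta H}$. Let $\Delta_x$ and $\Delta_y$ be
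operators of norm at most one that act within distance one of $x$ and $y$ and
lower the hole number by the same $q\ne0$. Local pair fields of any symmetry are
examples. Each plane is tiled by $L\times L$ squares, labeled by
$j\in\mathbb Z^3$. Sites outside the box carry no holes. The distance between
squares is the sup-norm distance of their labels, and $d(x,y)$ is the distance
between the squares containing $x$ and $y$. We call the stack \emph{normal} if,
for some $L$ independent of the box,
\begin{equation}
|\langle\Delta_x^\dagger\Delta_y\rangle|\le C\,2^{-d(x,y)/11}
\label{decay}
\end{equation}
for all such operators. This excludes both long-range and algebraic order.
Throughout, $C$ denotes universal constants that may change from line to line.

For a real function $\phi$ put $N(\phi)=\sum_x\phi(x)n_x$, and let $N_D$ be the
number of holes in a set $D$. We use four standard facts. First, gauge
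transformations act by
\begin{equation}
e^{N(\phi)}h_ae^{-N(\phi)}=e^{\phi\cdot d_a}h_a .
\label{gauge}
\end{equation}
Second, $h_a$ and $h_a^\dagger$ both annihilate states with no hole in $S_a$, so
for complex $z$
\begin{equation}
\pm(zh_a+\bar zh_a^\dagger)\le2|z|\,\|h_a\|\,N_{S_a}.
\label{hop}
\end{equation}
Third, if the Hermitian part of a continuous family ${\cal H}(\tau)$ satisfies
${\rm Re}\,{\cal H}(\tau)\ge K$, the time-ordered exponential has trace norm
\begin{equation}
\Big\|{\cal T}\exp\Big(-\int_0^\beta{\cal H}\,d\tau\Big)\Big\|_1
\le\Tr e^{-\beta K}.
\label{trace}
\end{equation}
To see this, approximate it by $n$ exponential factors, apply H\"older's
inequality with the Schatten $n$-norm, and use
$\|e^{A}\|_n\le\|e^{{\rm Re}A}\|_n$ (Ref.~\cite{Bhatia}, Theorem IX.3.1) and the
monotonicity of $\Tr\exp$. Fourth, for Hermitian $K$ and $K'$ the
Peierls--Bogoliubov inequality reads
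$\Tr e^{-\beta(K+K')}\ge e^{-\beta\langle K'\rangle_K}\Tr e^{-\beta K}$.

%\section{Results and Discussion}

We first prove a criterion in terms of the response to a shallow potential well.
It holds for arbitrary $H_0$, including disorder and long-range Coulomb forces.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a universal constant $C_0$
with the following property. Let $T\le t$ and $M\ge1$, and suppose that for every
$k$ and every union $D$ of $k$ squares}
\begin{equation}
\Tr e^{-\beta H+N_D/M}\le e^kZ .
\label{well}
\end{equation}
\emph{Then Eq.~(\ref{decay}) holds provided}
\begin{equation}
T\ge C_0\Big[\frac{M}{L^2}\,t\ln(2M)+Mt_\perp\Big].
\label{crit}
\end{equation}

By convexity, Eq.~(\ref{well}) holds if a well of depth $T/M$ on $D$ contains on
average at most $M$ holes per square. So $M/L^2$ plays the role of the hole
concentration, and the holes may be arranged in any way inside a square.

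In the proof we fix a small constant $\gamma\le1/2$, then a large constant
$\Lambda$, and finally $C_0$. Constants $C_\gamma$ depend only on $\gamma$. Put
$\ell^2=\Lambda\beta t$. By $T\le t$ and Eq.~(\ref{crit}) we may assume
$8\le\ell\le L$. We may also assume $d(x,y)>11$.

We begin with the geometry. Expanding $e^{-\beta H}$ in the $h_a$ and
$h_a^\dagger$ writes $Z\langle\Delta_x^\dagger\Delta_y\rangle$ as the total mass
of a finite complex measure on histories. A history consists of the occupations at
time $0$ and a finite list of hops with their times in $[0,\beta]$. In each
contributing history the occupations at times $0$ and $\beta$ differ only on the
supports of $\Delta_x$ and $\Delta_y$, by totals $q$ and $-q$.

In each square $j$ choose a site, independently and uniformly, and shift it by a
fixed vector $(\omega_1,\omega_2)\in(0,\frac12)^2$, where $1,\omega_1,\omega_2$
are rationally independent. The resulting point $u_j$ is the \emph{core} of $j$.
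Join the cores of adjacent squares of a plane by straight \emph{links}. They form
a deformed square lattice, whose faces we call \emph{cells}. Holes are taken to hop
along straight lines, with a fixed assignment when a term moves two. No link
contains a site and no hop meets a core. For an in-plane term, let $s_e(a)$ be the
net number of holes that $h_a$ carries across the oriented link $e$. Let $\Phi_e$
be the total of these numbers over the in-plane hops of a history.

On the plane of $j$ define $r_j(x)=(1+|x-u_j|^2)^{1/2}$ and
$R_j=\max(r_j,\ell)$. Let $\zeta_j$ and $\zeta_j'$ be cutoffs on that plane, with
values in $[0,1]$ and gradients at most $C/L$. The first equals $1$ on squares
within distance $2$ of $j$ and vanishes beyond distance $3$. The second equals $1$
within distance $3$ and vanishes beyond distance $4$.

The crossing number of a link $e$ from $u_j$ to $u_{j'}$ is gauge equivalent to
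the field of two solenoids:
\begin{equation}
s_e(a)=\chi_e\cdot d_a+A_e(a),\qquad
A_e(a)^2\le C\Big(\frac{\zeta_j}{r_j^2}+\frac{\zeta_{j'}}{r_{j'}^2}\Big)(x)
\quad\text{for }x\in S_a .
\label{sol}
\end{equation}
Indeed, in complex coordinates let $\chi_e$ be
$\pm(2\pi)^{-1}{\rm Arg}[(x-u_j)/(x-u_{j'})]$ times a cutoff that falls from $1$
at distance $L/4$ from $e$ to $0$ at distance $L/2$. Then $|\chi_e|\le\frac12$,
and with the proper sign $\chi_e$ jumps by $1$ across $e$. Elsewhere its gradient
is at most $C(|x-u_j|^{-1}+|x-u_{j'}|^{-1})$, and $-A_e(a)$ is the integral of
this gradient along the hops. Next to a core it suffices that $A_e(a)$ is bounded.

We next define the defects of a history. Assign each interlayer term to one square
that it touches, and let $I_j$ count the hops made by terms assigned to $j$. A
square with $I_j\ge1$ is a defect. A square is \emph{tested} if $I=0$ on all
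squares within distance $5$ of it. For a tested square put
\begin{equation}
g_j=\ln\frac{R_j}{r_j},\quad f_j=\frac{\ell^2\zeta_j}{\gamma^2R_j^2},\quad
G_j=N(g_j),\quad F_j=N(f_j),\quad V_j=\Lambda t\,N(\zeta_j/r_j^2).
\end{equation}
Given the history and the cores, label the tested squares independently, with
probabilities
\begin{equation}
\begin{array}{ll}
\text{crowded:}&1-e^{-F_j(0)-G_j(0)},\\
\text{noisy:}&e^{-F_j(0)-G_j(0)}\big(1-e^{-\int_0^\beta V_jd\tau}\big),\\
\text{quiet:}&e^{-F_j(0)-G_j(0)}\,e^{-\int_0^\beta V_jd\tau}.
\end{array}
\label{labels}
\end{equation}
Crowded and noisy squares are defects. Finally, a link between two quiet squares
is a defect if $\Phi_e\ne0$. We locate it at its left or lower square.

Every contributing history has a chain of defects from $x$ to $y$. Consider the
cells that can be reached from those meeting the support of $\Delta_x$, by
crossing links with $\Phi_e\ne0$ or following hops made by interlayer terms. They
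contain the same total number of holes at times $0$ and $\beta$. Since $q\neq0$,
one of them meets the support of $\Delta_y$. Now a link with $\Phi_e\ne0$ is a
defect, or has a crowded or noisy end, or has an untested end. In each case, and
also for an interlayer hop, there is a defect within distance $5$ of a corner
square of each of the two cells involved. The squares of $x$ and $y$ are therefore
joined through defects by steps of length at most $11$.

Let ${\cal C}$ consist of the square of $x$ and all squares with defects that are
connected to it by such steps. Its size $m$ is at least $d(x,y)/11$. The event
that this cluster equals a given set ${\cal C}$ is determined by a \emph{pattern}
${\cal P}$. The pattern records whether $I_j=0$ within distance $17$ of ${\cal C}$,
the labels of the tested squares within distance $12$, and the sign ($+$, $0$ or
$-$) of $\Phi_e$ on links with quiet ends located within distance $11$. There are at
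most $C^m$ pairs $({\cal C},{\cal P})$ of size $m$, and each contains at least
$m-1$ defects. Let $Z_{\cal P}$ be the integral, over histories, of the
probability of ${\cal P}$. We shall show that
\begin{equation}
|Z_{\cal P}|\le C_\gamma(2\gamma)^{m-1}\Tr e^{-\beta H+N_D/M},
\label{key}
\end{equation}
where $D$ is the union of the at most $37^3m$ squares within distance $18$ of
${\cal C}$. With Eq.~(\ref{well}) this gives
\[
|\langle\Delta_x^\dagger\Delta_y\rangle|
\le C_\gamma\sum_{m\ge d(x,y)/11}B^m(2\gamma)^{m-1},
\]
where $B$ is universal and independent of $\gamma$. The choice $\gamma=1/(4B)$ then
yields Eq.~(\ref{decay}).

To prove Eq.~(\ref{key}) we first extract a small factor from each defect, while
resumming the histories into a trace. For an integer $k$ and
$z=e^{i\alpha}/\gamma$,
\begin{equation}
{\bf 1}[k=0]=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}e^{i\alpha k},\qquad
{\bf 1}[\pm k\ge1]=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\frac{z^{\pm k}}{z-1},
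\qquad\frac1{|z-1|}\le2\gamma .
\end{equation}
We use these formulas for the recorded $\Phi_e$ and for the conditions $I_j\ge1$.
We impose $I_j=0$ by deleting the terms assigned to $j$. Each defect of these two
kinds then supplies a factor $2\gamma$. Under the integrals, an interlayer term
$h_a+h_a^\dagger$ is multiplied by a number $z_a$ with $|z_a|\le1/\gamma$, and
$z_a=1$ unless $S_a\subset D$. An in-plane $h_a$ is multiplied by
$\exp\sum_e(i\alpha_e+b_e)s_e(a)$, with $b_e\in\{0,\pm\ln\gamma\}$, and
$h_a^\dagger$ by the reciprocal.

All gauge functions used below are supported within distance $4$ of a tested
square. Interlayer terms touching that region have been deleted, so only in-plane
terms are transformed. Conjugation by $\exp[-\sum_eb_eN(\chi_e)]$ replaces
$b_es_e$ by $b_eA_e$. It changes $\Delta_x^\dagger\Delta_y$ into an operator of
norm at most $C_\gamma$, because the $\chi_e$ are bounded and have bounded overlap.

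The core of a crowded square occurs in no other factor of the pattern, so we can
average over it. At any site, the average of $f_j+g_j$ over $u_j$ is at most
$\gamma\kappa\zeta'_j$, where
\begin{equation}
\kappa=C\gamma^{-3}(\ell/L)^2\ln(eL/\ell).
\end{equation}
The averaged crowded factor is thus at most
$\gamma\kappa N(\zeta'_j)\le\gamma e^{\kappa N(\zeta'_j)}$, evaluated at time $0$.
Equation~(\ref{crit}) gives $(\ell/L)^2\le\Lambda/(C_0M\ln2M)$. Hence
\begin{equation}
M(\kappa+\beta t/L^2+\beta t_\perp)\to0\quad\text{as }C_0\to\infty,
\text{ uniformly in }M\ge1.
\label{small}
\end{equation}
The other cores are now held fixed, and our bounds will be uniform in them.

A quiet square adds $V_j$ to the Hamiltonian. For each noisy square we adjoin an
auxiliary two-level system and add
$V_j(|0\rangle\langle0|-|1\rangle\langle0|)$. Along a history, the amplitude from
$|0\rangle$ to $|1\rangle$ is then $1-e^{-\int V_jd\tau}$, as Eq.~(\ref{labels})
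requires. Conjugate the generator by
$e^{G_j}|0\rangle\langle0|+\gamma^{-1}|1\rangle\langle1|$. This extracts a factor
$\gamma$ at time $\beta$, and a factor $e^{G_j}$ at time $0$ which cancels
$e^{-G_j(0)}$. The added term becomes
$V_j|0\rangle\langle0|-\gamma^{-1}V_je^{-G_j}|1\rangle\langle0|$. Its Hermitian
part is at least
\begin{equation}
\tfrac12V_j|0\rangle\langle0|-\tfrac12\gamma^{-2}V_je^{-2G_j}
\ge\tfrac12V_j|0\rangle\langle0|-\tfrac12TF_j .
\label{noisy}
\end{equation}
Here we used $G_j\ge g_j(x)$ whenever $n_x\ge1$, and
$r_j^{-2}e^{-2g_j}=R_j^{-2}$.

Call the resulting generator ${\cal H}$. Apart from the powers of $\gamma$, the
factors left at time $0$ equal $e^{N(\psi)}$ times an operator of norm at most one,
where
\[
\psi=\kappa\sum_{\rm crowded}\zeta'_j-\sum_{\rm noisy}f_j .
\]
Differentiating $e^{-(1-\tau/\beta)N(\psi)}e^{-\tau{\cal H}}e^{N(\psi)}$ shows that
$e^{-\beta{\cal H}}e^{N(\psi)}$ is the time-ordered exponential generated by
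\begin{equation}
{\cal H}(\tau)=e^{-(1-\tau/\beta)N(\psi)}\,{\cal H}\,e^{(1-\tau/\beta)N(\psi)}
-TN(\psi).
\label{saw}
\end{equation}

We now bound the Hermitian part of ${\cal H}(\tau)$. By Eq.~(\ref{gauge}), an
in-plane term contributes
$\cosh\lambda_a\,(e^{i\alpha\cdot s(a)}h_a+{\rm h.c.})$, with
\[
\lambda_a=\sum_eb_eA_e(a)+\sum_{\rm noisy}(g_j\cdot d_a)|0\rangle\langle0|_j
-(1-\tau/\beta)\,\psi\cdot d_a .
\]
Only boundedly many squares and links contribute to a given $a$. Hence
$|\lambda_a|\le C_\gamma$ once $\kappa\le1$. By Eq.~(\ref{sol}) and the definitions
of $g_j$ and $f_j$, at every site of $S_a$,
\[
\lambda_a^2\le C_\gamma\Big[\sum_{\rm quiet}\frac{\zeta_j}{r_j^2}
+\sum_{\rm noisy}\Big(\frac{\zeta_j}{r_j^2}|0\rangle\langle0|_j
+\frac{\zeta_j}{R_j^2}\Big)+\frac{{\bf 1}_D}{L^2}\Big].
\]
By Eq.~(\ref{hop}), replacing every $\cosh\lambda_a$ by $1$ therefore costs at most
\[
\frac{C_\gamma}{\Lambda}\Big[\sum_{\rm quiet}V_j
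+\sum_{\rm noisy}\big(V_j|0\rangle\langle0|_j+TF_j\big)\Big]
+\frac{C_\gamma t}{L^2}N_D .
\]
Take $\Lambda\ge2C_\gamma$. The noisy part of this cost is covered by
Eq.~(\ref{noisy}) together with the term $+TF_j$ in Eq.~(\ref{saw}). The quiet part
uses half of each $V_j$. Thus ${\rm Re}\,{\cal H}(\tau)\ge K(\alpha)$, where
\begin{align}
K(\alpha)={}&H_0+\sum_{\text{in-plane}}(e^{i\alpha\cdot s(a)}h_a+{\rm h.c.})
+\sum_{\rm interlayer}({\rm Re}\,z_a)(h_a+h_a^\dagger)\nonumber\\
&+\tfrac12\sum_{\rm quiet}V_j-C_\gamma(\kappa T+t/L^2)N_D .
\end{align}
This operator does not act on the two-level systems, each of which contributes a
factor $2$ to the trace in Eq.~(\ref{trace}). We obtain
\begin{equation}
|Z_{\cal P}|\le C_\gamma(2\gamma)^{m-1}\sup\Tr e^{-\beta K(\alpha)},
\label{almost}
\end{equation}
where the supremum is over $\alpha$, the $z_a$ and the cores.

It remains to remove the phases $\alpha$. For fermions a magnetic flux can lower
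the free energy, so they cannot simply be dropped. We use a variant of Bloch's
twist argument \cite{Bohm}. With everything else fixed, let $\alpha^*$, with
$|\alpha^*_e|\le\pi$, maximize the periodic function $\Tr e^{-\beta K(\alpha)}$.
Define $K_\sigma$ by multiplying each in-plane $h_a$ in $K(\alpha^*)$ by
$e^{-i\sigma\alpha^*\cdot A(a)}$, and $h_a^\dagger$ by the conjugate. By
Eq.~(\ref{sol}), a unitary gauge transformation maps $K_\sigma$ to
$K((1-\sigma)\alpha^*)$. Since $\sigma=0$ is a maximum of the trace,
$dK_\sigma/d\sigma$ at $\sigma=0$ has zero mean in the Gibbs state of $K_0$. In
that state, Eq.~(\ref{hop}) and $|e^{iv}-1-iv|\le v^2/2$ give
\[
\langle K_1-K_0\rangle\le\sum_a(\alpha^*\!\cdot A(a))^2\|h_a\|\langle N_{S_a}\rangle
\le\frac C\Lambda\sum_{\rm quiet}\langle V_j\rangle
\le\frac12\sum_{\rm quiet}\langle V_j\rangle
\]
for large $\Lambda$. The Peierls--Bogoliubov inequality now yields
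\[
\Tr e^{-\beta K(\alpha^*)}\le
\Tr\exp\Big[-\beta\Big(K(0)-\tfrac12\sum_{\rm quiet}V_j\Big)\Big].
\]
Finally we restore $z_a=1$ by means of Eq.~(\ref{hop}). For large $C_0$,
Eq.~(\ref{small}) gives
\[
K(0)-\tfrac12\sum_{\rm quiet}V_j\ge H-C_\gamma(\kappa T+t/L^2+t_\perp)N_D
\ge H-\frac TMN_D .
\]
With Eq.~(\ref{almost}), this proves Eq.~(\ref{key}) and Theorem 1.

The simplest application is to a hole liquid that does not cluster. Let $0<p\le1$
and $L=\lceil p^{-1/2}\rceil$, and suppose that a well of depth $T$ on any union of
squares holds on average at most $p$ holes per site. Then Eq.~(\ref{well}) holds
with $M=pL^2\in[1,4]$. Order at $T\le t$ therefore requires
\begin{equation}
T\le C(pt+t_\perp).
\label{uemura}
\end{equation}
This is the linear ceiling of Refs.~\cite{Uemura,EK}, and it persists for all
interlayer couplings up to $t_\perp\sim pt$.

Holes in an antiferromagnet may, however, form stripes or separate \cite{EKL}, and
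we now remove the assumption on clustering. Suppose that $H_0$ is also a sum of
terms acting in unit cubes. Let the in-plane part of $H$ be translation invariant
and the same in every plane. Let $W\ge t$ bound the total norm of the multisite
in-plane terms touching a site. Let $t_\perp$ now bound the total norm of all
interlayer terms touching a site, including those in $H_0$. On-site terms are
unrestricted, and the interlayer terms may be disordered. Denote by $P(\mu)$ the
thermodynamic limit of $T\ln Z$ per site for one isolated plane. Its left
derivative $p_0(\mu)$ is the mean hole concentration of that plane.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $T\le t$, $0<\delta\le W$ and
$0<p\le1$, with $p\ge p_0(\mu+\delta)$. The stack is normal if}
\begin{equation}
T\ge C\Big[\,pt\ln\frac{2W}{p\delta}+\frac{W^2}{p\delta^2}\,t_\perp\Big].
\label{thm2}
\end{equation}

For the proof take $L=\lceil W/(p\delta)\rceil$, and note that Eq.~(\ref{thm2})
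implies $t_\perp\le p\delta$. A perturbation changes $T\ln Z$ by at most its norm.
Tiling a large region of the plane with copies of a rectangle $Q$ of sides at most
$L$ therefore shows that $|T\ln Z_Q-|Q|P|\le CWL$, at every chemical potential. Now
let $D$ be a union of $k$ squares. Deleting all terms that join one of these
squares to sites outside it changes $H$ by at most $Ck(WL+t_\perp L^2)$ in norm,
after which the traces factorize. Convexity gives
$P(\mu+\delta)-P(\mu)\le p\delta$, so
\begin{equation}
\ln\frac{\Tr e^{-\beta(H-\delta N_D)}}{Z}
\le\beta k\big[p\delta L^2+C(WL+t_\perp L^2)\big]\le C_1\beta\delta\,pL^2k ,
\label{deep}
\end{equation}
with a universal $C_1\ge1$. Put $M=C_1pL^2$. Then
$M\ge W/\delta\ge\max(1,T/\delta)$. The left side of Eq.~(\ref{deep}) is a convex
function of the well depth and vanishes at depth zero. At depth $T/M\le\delta$ it
is therefore at most $k$, which is Eq.~(\ref{well}). Since $M/L^2=C_1p$ and
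$M\le4C_1W^2/(p\delta^2)$, Eq.~(\ref{thm2}) implies Eq.~(\ref{crit}). This proves
Theorem 2.

Equation~(\ref{main}) follows on taking $t=W$ and $\delta=T$. Write
$\theta=T/W\le1$, $\varepsilon=t_\perp/W\le1$ and $p=p_0(\mu+T)\le1$. Suppose that
Eq.~(\ref{main}) fails with a large constant $C'$. Then $\theta\ge p$ and
$\theta\ge\varepsilon$, and hence
\[
p\le p'\equiv\frac{\theta}{C'\ln(2/\theta)},\qquad
\varepsilon\le\frac{\theta^4}{C'^4\ln(2/\theta)} .
\]
With $p'$ in place of $p$, the two terms in the bracket of Eq.~(\ref{thm2}) are at
most $CT(\ln C')/C'$ and $T/C'^3$. For $C'$ large the stack is thus normal, as
claimed.

These results limit what interlayer coupling can do at fixed doping, which is the
effect proposed in Ref.~\cite{Ma}. Apart from constants and logarithms, no
short-range interlayer coupling weaker than $p^4W$ can lift $T_c$ above $pW$,
whether it acts on single holes, pairs or spins. Without clustering the same holds
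for interlayer hopping up to $pt$. The results are ceilings and not values of
$T_c$, and their constants are large. They do not decide the origin of the 4~K
difference reported in Ref.~\cite{Ma}, nor do they address the change of dispersion
seen there. We have not shown that the logarithms or the exponent $1/4$ in
Eq.~(\ref{main}) are optimal. The finite-$U$ Hubbard model near half filling is not
covered, because its hopping creates pairs of empty and doubly occupied sites.

%\section{Conclusion}

In summary, the transition temperature of a stack of $t$--$J$ or similar planes is
bounded by the sum of two terms. One is fixed by the hole concentration of an
isolated plane, and the other vanishes with the interlayer coupling. Above this
temperature pair correlations of every symmetry decay exponentially, both along
and across the planes. The ceiling set by the carrier density thus survives weak
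interlayer coupling, whatever the pairing mechanism.

\begin{thebibliography}{99}
\bibitem{Xiang} X.-D. Xiang et al., Nature \textbf{348}, 145 (1990);
Phys. Rev. Lett. \textbf{68}, 530 (1992).
\bibitem{WHA} J. M. Wheatley, T. C. Hsu, and P. W. Anderson, Nature \textbf{333},
121 (1988).
\bibitem{Ma} J. Ma, P. Alm\'eras, R. J. Kelley, H. Berger, G. Margaritondo,
A. Umezawa, M. L. Cohen, and M. Onellion, arXiv:cond-mat/9312006.
\bibitem{Choy} J.-H. Choy et al., Science \textbf{280}, 1589 (1998).
\bibitem{Baker} P. J. Baker et al., Phys. Rev. Lett. \textbf{102}, 087002 (2009);
arXiv:0807.0561.
\bibitem{Yu} Y. Yu et al., Nature \textbf{575}, 156 (2019).
\bibitem{Uemura} Y. J. Uemura et al., Phys. Rev. Lett. \textbf{62}, 2317 (1989).
\bibitem{EK} V. J. Emery and S. A. Kivelson, Nature \textbf{374}, 434 (1995).
\bibitem{HVR} T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X \textbf{9},
031049 (2019).
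\bibitem{KT} T. Koma and H. Tasaki, Phys. Rev. Lett. \textbf{68}, 3248 (1992).
\bibitem{HT} S. Hikami and T. Tsuneto, Prog. Theor. Phys. \textbf{63}, 387 (1980).
\bibitem{Kracht} R. Kracht, A. Trombettoni, I. Maccari, and N. Defenu,
arXiv:2603.19351.
\bibitem{SU} R. Seiringer and D. Ueltschi, Phys. Rev. B \textbf{80}, 014502 (2009).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{14}, 205 (1969).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973). Balancing the gauge weight against a potential follows S. Agmon,
\emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic
Equations} (Princeton University Press, 1982).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299
(1977).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{Bohm} D. Bohm, Phys. Rev. \textbf{75}, 502 (1949).
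\bibitem{EKL} V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett.
\textbf{64}, 475 (1990).
\end{thebibliography}

\end{document}
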